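\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Tilting Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the nonclassical tilting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
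\subjclass[2020]{Primary 18G80; Secondary 18E10, 18G10}

\begin{abstract}
Let $\A$ be an abelian category and let $\Ht$ be the heart of a $t$-structure on $\D(\A)$ whose aisle lies between $\D^{\leq -n}(\A)$ and $\D^{\leq 0}(\A)$. Fiorot, Mattiello and Saor\'in proved that the inclusion of $\Ht$ extends to an equivalence of unbounded derived categories $\D(\Ht)\to\D(\A)$ whenever $\A\cap\Ht$ cogenerates $\A$. We give a short proof that uses only basic properties of $t$-structures and the calculus of fractions. One exact sequence replaces both the comparison of acyclic complexes and the check of compatibility with the inclusion. The required resolutions of unbounded complexes are obtained from $n$ mapping cones.
\end{abstract}

\maketitle

\section*{Introduction}

Tilting modules were introduced to compare the module categories of finite dimensional algebras \cite{BB}. Happel \cite{Ha} and Cline, Parshall and Scott \cite{CPS} showed that the comparison comes from a derived equivalence between the algebra and the endomorphism ring of the module. For the infinitely generated, or nonclassical, tilting modules of \cite{CT} and \cite{AC}, the modules over the endomorphism ring have to be replaced by the heart of a $t$-structure.

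In projective dimension one, the resulting derived equivalence goes back to Happel, Reiten and Smal\o\ \cite{HRS}. Other proofs and extensions are in \cite{BV}, \cite{No} and \cite{SKT}, and Chen \cite{Ch} gave a short proof for unbounded derived categories. In higher projective dimension, classical tilting objects of Grothendieck categories are covered by \cite{FMT}, and nonclassical ones, at the bounded level, by \cite{PV}. Fiorot, Mattiello and Saor\'in then obtained the unbounded equivalence from the following result \cite[Theorem~1.7]{FMS}. We use the numbering of the arXiv version of their paper.

\begin{introtheorem}
Consider an abelian category $\A$ for which $\D(\A)$ has $\Hom$ sets, and a $t$-structure on $\D(\A)$ with aisle $\U$ and heart $\Ht$. Suppose that $\D^{\leq -n}(\A)\subseteq\U\subseteq\D^{\leq 0}(\A)$ for some $n\geq 0$, and that every object of $\A$ embeds in an object of $\Y=\A\cap\Ht$. Then there is a triangulated equivalence $\D(\Ht)\to\D(\A)$ whose restriction to $\Ht$ is naturally isomorphic to the inclusion.
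\end{introtheorem}

The proof in \cite{FMS}, like Chen's for $n=1$, presents both derived categories as the same quotient of the homotopy category $\K(\Y)$. It is reviewed in \cite[\S2]{F}, and a related treatment of tilting objects in categories with an injective cogenerator is in \cite[\S5]{PS}. We keep this presentation and simplify the work needed to justify it. Besides checking that $\Y$ generates $\Ht$, that work has three parts in \cite{FMS}.
\begin{enumerate}
\item[(a)] A complex over $\Y$ is shown to be acyclic in $\A$ if and only if it is acyclic in $\Ht$. Each implication rests on an iterated octahedral argument that places the cycles in $\Y$ \cite[1.1--1.3]{FMS}.
\item[(b)] Complexes are resolved by quoting \cite[Lemma~13.2.1 and Proposition~13.2.6]{KS}. The usual proof of the unbounded statement makes infinitely many successive modifications of the complex (see \cite[Lemma~I.4.6]{Har} and \cite[Lemma~4.2]{HvR}).
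\item[(c)] The equivalence is compared with the inclusion of $\Ht$. Naturality takes a separate argument already for $n=1$ \cite{Ch}, and it is left implicit in \cite{FMS}.
\end{enumerate}

Our main observation is that it is easier to compare the cohomology of all complexes over $\Y$ than to compare the acyclic ones. The cohomology of such a complex computed in $\Ht$ is naturally its cohomology, as an object of $\D(\A)$, for the given $t$-structure (Lemma~\ref{cohomology}). This follows from one exact sequence and settles (a) and (c) together, naturality included. For (b), the two $t$-structures measure how far the terms of a complex are from $\Y$. One mapping cone lowers this distance in all degrees at once, so $n$ cones suffice (Lemma~\ref{resolution}). No resolution theorem is quoted and no infinite iteration occurs.

Both devices have precedents. The computation in Lemma~\ref{cohomology} is the one that identifies cellular with singular homology. Its version for finitely filtered complexes appears in the construction of the realization functor \cite[\S3.1]{BBD}. Resolving a complex in finitely many steps by means of contractible complexes is a technique of Positselski (see \cite[\S6]{Po}). The epimorphism showing that $\Y$ generates $\Ht$ is essentially that of \cite[Lemma~1.6]{FMS}. The contribution of this note is to show that these elementary devices suffice for the whole theorem.

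Section~1 contains the proof. In Section~2 we recall how the theorem applies to tilting and cotilting objects.

\section{The Tilting Theorem}

We write $(\D^{\leq 0},\D^{\geq 0})$ for the natural $t$-structure on $\D(\A)$ and identify $\A$ with its heart. Complexes are unbounded. Verdier quotients are allowed a priori to have large $\Hom$ groups. Those in the proof of the theorem turn out to be equivalent to $\D(\A)$.

\begin{setup}\label{setup}
Throughout this section $\A$ is an abelian category whose derived category has $\Hom$ sets. We fix an integer $n\geq 0$ and a $t$-structure $\tau=(\U,\U^\perp[1])$ on $\D(\A)$ with $\D^{\leq -n}\subseteq\U\subseteq\D^{\leq 0}$. Its heart is $\Ht$, its cohomology functors are $H^i_\tau\colon\D(\A)\to\Ht$, and $\Y=\A\cap\Ht$.
\end{setup}

Put $\D_\tau^{\leq i}=\U[-i]$ and $\D_\tau^{\geq i}=\U^\perp[1-i]$. Shifting and taking orthogonals gives
\begin{equation}\label{inclusions}
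\D^{\leq i-n}\subseteq\D_\tau^{\leq i}\subseteq\D^{\leq i},\qquad
\D^{\geq i}\subseteq\D_\tau^{\geq i}\subseteq\D^{\geq i-n},\qquad
\Y=\D_\tau^{\leq 0}\cap\D^{\geq 0}.
\end{equation}
These classes are closed under extensions, and a short exact sequence in $\A$ or in $\Ht$ gives a distinguished triangle in $\D(\A)$ \cite[\S1.3]{BBD}. By \eqref{inclusions}, $\tau$ is nondegenerate: $\bigcap_i\D_\tau^{\leq i}=0=\bigcap_i\D_\tau^{\geq i}$. Hence, by \cite[Proposition~1.3.7]{BBD}, every $X\in\D(\A)$ satisfies
\begin{equation}\label{detect}
\begin{aligned}
X=0&\iff H^i_\tau(X)=0\text{ for all }i,\\
X\in\Ht&\iff H^i_\tau(X)=0\text{ for all }i\neq 0.
\end{aligned}
\end{equation}

A complex $Y^\bullet$ over $\Y$ can be read in two ways. As a complex over $\A$, it is an object of $\D(\A)$ and has $\tau$-cohomology $H^i_\tau(Y^\bullet)$. As a complex over $\Ht$, it has ordinary cohomology, which we denote by $H^i_\Ht(Y^\bullet)$. Its stupid truncations form a distinguished triangle in $\D(\A)$,
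\begin{equation}\label{stupid}
\sigma^{\geq i}Y^\bullet\to Y^\bullet\to\sigma^{<i}Y^\bullet\xrightarrow{+},
\qquad\text{with }\sigma^{\geq i}Y^\bullet\in\D^{\geq i},\quad
\sigma^{<i}Y^\bullet\in\D_\tau^{\leq i-1}.
\end{equation}
For the last assertion, note that $\sigma^{<i}Y^\bullet$ is a finite iterated extension of $\sigma^{<i-n}Y^\bullet\in\D^{\leq i-1-n}$ and the objects $Y^j[-j]$ with $i-n\leq j<i$. All of these lie in $\D_\tau^{\leq i-1}$.

\begin{lemma}\label{cohomology}
For complexes $Y^\bullet$ over $\Y$ there are isomorphisms $H^i_\Ht(Y^\bullet)\cong H^i_\tau(Y^\bullet)$, $i\in\mathbb{Z}$, natural with respect to chain maps.
\end{lemma}

\begin{proof}
Put $Z^i=H^i_\tau(\sigma^{\geq i}Y^\bullet)$. The projection $\sigma^{\geq i}Y^\bullet\to Y^i[-i]$ induces a morphism $u^i\colon Z^i\to Y^i$. The differential $d^i$ defines a chain map $Y^i[-i-1]\to\sigma^{\geq i+1}Y^\bullet$, which induces $v^i\colon Y^i\to Z^{i+1}$ with $u^{i+1}v^i=d^i$. The cone of this chain map is $\sigma^{\geq i}Y^\bullet$. Since $\sigma^{\geq i+1}Y^\bullet\in\D_\tau^{\geq i+1}$ and $Y^i\in\Ht$, the long exact sequence of $\tau$-cohomology contains
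\[
0\longrightarrow Z^i\xrightarrow{\ u^i\ }Y^i\xrightarrow{\ v^i\ }Z^{i+1}
\longrightarrow H^{i+1}_\tau(\sigma^{\geq i}Y^\bullet)\longrightarrow 0 .
\]
Thus every $u^i$ is a monomorphism in $\Ht$, and $u^i$ identifies $Z^i$ with $\Ker_\Ht v^i=\Ker_\Ht d^i$. It follows that
\[
H^{i+1}_\Ht(Y^\bullet)\cong\Coker_\Ht v^i\cong
H^{i+1}_\tau(\sigma^{\geq i}Y^\bullet)\cong H^{i+1}_\tau(Y^\bullet),
\]
where the last isomorphism comes from \eqref{stupid}. Every morphism used is induced by a chain map that is natural in $Y^\bullet$.
\end{proof}

Recall that, for a short exact sequence $0\to L^\bullet\to M^\bullet\to N^\bullet\to 0$ of complexes over an abelian category, the canonical maps
\[
L^\bullet\to\Cone(M^\bullet\to N^\bullet)[-1]
\qquad\text{and}\qquad
\Cone(L^\bullet\to M^\bullet)\to N^\bullet
\]
are quasi-isomorphisms.

\begin{lemma}\label{resolution}
Suppose that $\Y$ cogenerates $\A$.
\begin{enumerate}
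\item Every complex over $\A$ has a quasi-isomorphism, over $\A$, to a complex with terms in $\Y$.
\item Every complex over $\Ht$ has a quasi-isomorphism, over $\Ht$, from a complex with terms in $\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X^\bullet$ have its terms in $\A\cap\D_\tau^{\leq k}$, where $k\geq 1$. Choose monomorphisms $e^i\colon X^i\to E^i$ in $\A$ with $E^i\in\Y$. Let $I^\bullet$ be the complex with terms $I^i=E^i\oplus E^{i+1}$ and differential $(a,b)\mapsto(b,0)$. The maps $(e^i,e^{i+1}d^i)$ embed $X^\bullet$ in $I^\bullet$. Let $C^\bullet$ be the cokernel. The triangles $I^i\to C^i\to X^i[1]\xrightarrow{+}$ show that $C^i\in\D_\tau^{\leq k-1}$. So the target of the quasi-isomorphism
\[
X^\bullet\longrightarrow\Cone(I^\bullet\to C^\bullet)[-1]
\]
has its terms $I^i\oplus C^{i-1}$ in $\A\cap\D_\tau^{\leq k-1}$. Since $\A\subseteq\D_\tau^{\leq n}$, $n$ such steps take any complex over $\A$ to a complex over $\A\cap\D_\tau^{\leq 0}=\Y$.

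(2) We first show that every $B\in\Ht$ is a quotient of an object of $\Y$. By (1), $B$ is isomorphic in $\D(\A)$ to a complex $Y^\bullet$ over $\Y$. By \eqref{stupid}, the object $E=\sigma^{\geq 0}Y^\bullet$ lies in $\D^{\geq 0}$, and the cone of $E\to B$ lies in $\D_\tau^{\leq -1}$. Hence $E\in\D_\tau^{\leq 0}\cap\D^{\geq 0}=\Y$, and applying $H^0_\tau$ shows that $E\to B$ is an epimorphism in $\Ht$.

Now reverse the arrows in (1). Let $X^\bullet$ have its terms in $\Ht\cap\D^{\geq -k}$, where $k\geq 1$. Epimorphisms $E^i\to X^i$ in $\Ht$ with $E^i\in\Y$ give an exact sequence $0\to K^\bullet\to P^\bullet\to X^\bullet\to 0$ of complexes over $\Ht$, with $P^i=E^i\oplus E^{i-1}$. The triangles $X^i[-1]\to K^i\to P^i\xrightarrow{+}$ show that $K^i\in\D^{\geq 1-k}$. So the source of the quasi-isomorphism $\Cone(K^\bullet\to P^\bullet)\to X^\bullet$ has its terms in $\Ht\cap\D^{\geq 1-k}$. Since $\Ht\subseteq\D^{\geq -n}$, $n$ steps lead to a complex over $\Ht\cap\D^{\geq 0}=\Y$.
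\end{proof}

The next fact is a standard piece of the calculus of fractions (see \cite[Proposition~10.2.7]{KS}). We include its proof for completeness.

\begin{lemma}\label{fractions}
Let $\mathcal{I}$ be a full additive subcategory of an abelian category $\B$, and let $\mathcal{N}\subseteq\K(\mathcal{I})$ consist of the complexes that are acyclic in $\B$. Suppose that every complex over $\B$ has a quasi-isomorphism to a complex over $\mathcal{I}$, or that every complex over $\B$ has one from a complex over $\mathcal{I}$. Then $\K(\mathcal{I})/\mathcal{N}\to\D(\B)$ is a triangulated equivalence.
\end{lemma}

\begin{proof}
By duality we may assume the first alternative. The functor is triangulated and essentially surjective. A morphism in $\D(\B)$ between complexes over $\mathcal{I}$ has the form $s^{-1}f$ with $s$ a quasi-isomorphism. A chain map $f$ vanishes in $\D(\B)$ exactly when $sf$ is null-homotopic for some quasi-isomorphism $s$. In both statements we may compose with a further quasi-isomorphism so that the target of $s$ is a complex over $\mathcal{I}$. The first then gives fullness and the second faithfulness.
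\end{proof}

\begin{theorem}[Tilting Theorem]\label{main}
In Setup~\ref{setup}, suppose that $\Y$ cogenerates $\A$. Then there is a triangulated equivalence $F\colon\D(\Ht)\to\D(\A)$ whose restriction to $\Ht$ is naturally isomorphic to the inclusion $\Ht\hookrightarrow\D(\A)$. Moreover, $H^i_\tau\circ F\cong H^i_\Ht$ for all $i\in\mathbb{Z}$.
\end{theorem}

\begin{proof}
A complex over $\Y$ is acyclic in $\A$ exactly when it is zero in $\D(\A)$. By \eqref{detect} and Lemma~\ref{cohomology}, this happens exactly when it is acyclic in $\Ht$. Let $\mathcal{N}\subseteq\K(\Y)$ be the subcategory of these complexes. By Lemmas~\ref{resolution} and~\ref{fractions}, the two inclusions of $\Y$ induce triangulated equivalences
\[
\D(\Ht)\xleftarrow{\ q\ }\K(\Y)/\mathcal{N}\xrightarrow{\ p\ }\D(\A).
\]
Put $F=p\circ q^{-1}$, where $q^{-1}$ is a quasi-inverse of $q$.

The isomorphisms of Lemma~\ref{cohomology} are natural for chain maps, hence also for fractions $s^{-1}f$. So $H^i_\tau\circ p\cong H^i_\Ht\circ q$, and therefore $H^i_\tau\circ F\cong H^i_\Ht$. For $B\in\Ht$ this gives $H^i_\tau(FB)=0$ when $i\neq 0$. Thus $FB\in\Ht$ by \eqref{detect}, and
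\[
FB\cong H^0_\tau(FB)\cong H^0_\Ht(B)=B,
\]
naturally in $B$.
\end{proof}

\begin{remark}\label{dual}
The same conclusion holds if $\D^{\leq 0}\subseteq\U\subseteq\D^{\leq n}$ and $\A\cap\Ht$ generates $\A$. To see this, apply the theorem to the opposite $t$-structure on $\D(\A)^{\rm op}\simeq\D(\A^{\rm op})$.
\end{remark}

\section{Applications to tilting and cotilting objects}

We now recover \cite[Propositions~2.3 and~2.4]{FMS}. The deduction is the one given there, and nothing in this section was used above. The definition and the theorem below come from \cite{NSZ}. We use them in the form recorded in \cite[Definition~2.1 and Theorem~2.2]{FMS}.

\begin{definition}\label{tilting}
Assume that $\A$ is abelian and that $\D(\A)$ has $\Hom$ sets and small coproducts. An object $T\in\A$ is \emph{tilting} if the following hold for some $n\geq 0$.
\begin{enumerate}
\item Every copower $T^{(I)}$ is the same in $\A$ and in $\D(\A)$, and $\Ext^k_\A(T,T^{(I)})=0$ for $k>0$.
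\item $\Ext^k_\A(T,-)=0$ for $k>n$.
\item The objects $G$ that admit an exact sequence $0\to G\to T^0\to\dots\to T^n\to 0$ with all $T^k\in\Add(T)$ form a generating class of $\A$.
\end{enumerate}
A \emph{cotilting} object of $\A$ is a tilting object of $\A^{\rm op}$.
\end{definition}

Let $T^{\perp_{>0}}$ (resp.\ $T^{\perp_{<0}}$) consist of the $X\in\D(\A)$ with $\Hom(T,X[k])=0$ for all $k>0$ (resp.\ $k<0$). The classes ${}^{\perp_{>0}}Q$ and ${}^{\perp_{<0}}Q$ are defined likewise, using $\Hom(X,Q[k])$.

\begin{theorem}[\cite{NSZ}]\label{nsz}
If $T$ is a tilting object of $\A$, then $(T^{\perp_{>0}},T^{\perp_{<0}})$ is a $t$-structure on $\D(\A)$, and $\D^{\leq -n}\subseteq T^{\perp_{>0}}\subseteq\D^{\leq 0}$ for some $n\geq 0$. Furthermore, the objects $Y\in\A$ with $\Ext^k_\A(T,Y)=0$ for all $k>0$ cogenerate $\A$.
\end{theorem}

\begin{proposition}
For $\A$ and $T$ as in Definition~\ref{tilting}, put $\Ht_T=T^{\perp_{>0}}\cap T^{\perp_{<0}}$. The inclusion of $\Ht_T$ extends, up to natural isomorphism, to a triangulated equivalence $\D(\Ht_T)\to\D(\A)$.
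\end{proposition}

\begin{proof}
Objects of $\A$ have no negative extensions, so $\A\cap\Ht_T$ is the cogenerating class of Theorem~\ref{nsz}. Hence Theorem~\ref{main} applies.
\end{proof}

Passing to opposite categories, as in Remark~\ref{dual}, gives the cotilting version.

\begin{proposition}
Assume that $\D(\A)$ has $\Hom$ sets and small products. For a cotilting object $Q\in\A$, put $\Ht_Q={}^{\perp_{<0}}Q\cap{}^{\perp_{>0}}Q$. The inclusion of $\Ht_Q$ extends, up to natural isomorphism, to a triangulated equivalence $\D(\Ht_Q)\to\D(\A)$. \qed
\end{proposition}

\end{document}
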